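# Entanglement Spectra of Topological Orders with Boundaries, and a Complete Invariant of Gapped Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact entanglement spectrum of unitary string-net models with gapped boundaries, for any surface, any ground state, and cuts made of loops and of arcs ending on the boundaries. For quantum doubles we obtain closed formulas in the non-Abelian and multi-boundary cases, and we show that boundary cocycles do affect the entropy. We then show that entanglement determines the boundary condition completely. On a cylinder, the max-mutual information of two distant strips equals $\ln D$ if the two boundaries are equivalent, and is at most $\ln D-\ln 2$ otherwise. This holds even when the boundaries condense the same anyons. The quantity is exactly invariant under shallow circuits, and a regularized form is stable under quasi-local unitaries. It follows that inequivalent boundaries cannot be joined by a gapped deformation at the edge.

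## 1 Introduction

In a solvable topological order in 2+1 dimensions, a disk of perimeter $L$ has entanglement entropy
$$S=\sigma L-\ln D,\tag{1.1}$$
where $\sigma$ is non-universal and $D$ is the total quantum dimension [1]. A non-chiral order may also have several gapped boundary conditions, classified by Lagrangian algebras or by module categories [2,3]. One would like to know whether entanglement can identify the boundary condition, and whether it does so by a true invariant.

Chen, Hung, Li and Wan [4] posed these questions for quantum double (QD) models. We adopt their abbreviations EB for an entanglement boundary and PB for a physical boundary. They found that the entropy depends on the PBs. Their analysis gave no closed formula for a non-Abelian cylinder and no general procedure for three or more PBs. It also left open topological orders other than gauge theories.

Several later results bear on the problem. Shi and Lu treated untwisted QD boundaries through the information convex, and Shi and Kim developed an axiomatic theory of domain walls [5]. Lou, Shen and Hung used edge conformal field theory to compute entropies on a cylinder [6]. For cuts ending on the PBs, they related the constant term to a half-linking matrix [7]. Boundary entropies of string-nets were computed in [8]. Closed cuts without PBs are treated in [9].

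Three difficulties stand between these results and an invariant that identifies the PB.

- The constant term depends on how the junction of the EB and the PB is treated [7].
- Constant terms can change under shallow circuits [10]. Robust bounds and definitions exist for the total quantum dimension of the bulk or of the boundary [11], but that number is the same for all PBs of a given bulk.
- Inequivalent PBs can condense the same anyons with the same multiplicities [12]. No formula in those multiplicities can separate them.

In this paper we first find the entanglement spectrum for a general string-net model with general PBs (Theorem 1). We next settle the open QD cases of [4] and correct two of its statements. We then show that, on a cylinder with PBs $\mu,\nu$ and no anyon flux, two separated strips have max-mutual information
$$I_\infty=\ln D-\delta(\mu,\nu),\tag{1.2}$$
where $\delta$ is a metric on boundary conditions (Theorem 2). This diagnostic avoids all three difficulties. It is stable (Theorem 3), and it classifies these boundaries as lattice phases (Theorem 4).

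The use of mutual information between distant regions is due to Jian, Kim and Qi [13]. Its circuit invariance on the torus appears in [14]. Measuring the distance between two theories by their cheapest interface is also an older idea [15]. What we add is the general lattice formula with PBs, and a proof that a stable entanglement quantity separates every pair of inequivalent PBs.

## 2 String-net (Levin–Wen) models

Let $\mathcal C$ be a unitary fusion category. The anyons of its string-net model [16] are the simple objects of the center $Z(\mathcal C)$, and $D=\sum_{s\in\mathcal C}d_s^2$. Sums over a category run over its simple objects. Twisted QD models have $\mathcal C=\mathrm{Vec}_G^\omega$ and $D=|G|$.

### 2.1 Gapped boundaries

A PB is an indecomposable unitary module category $\mathcal M_\mu$ over $\mathcal C$ [2]. We put $\mathcal M_0=\mathcal C$, and write $\mu\simeq\nu$ for unitarily equivalent module categories.

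Let $\mathcal E_{\mu\nu}$ be the category of module functors between $\mathcal M_\mu$ and $\mathcal M_\nu$. Its simple objects are the point defects between the two PBs. Under composition, the $\mathcal E_{\mu\nu}$ form a unitary multifusion category with $\mathcal E_{00}=\mathcal C$. We use its canonical spherical structure [17]. An object of $\mathcal E_{\mu\nu}$ is drawn as a strand between regions colored $\mu$ and $\nu$. Dimensions are additive and multiplicative, and $d_{\bar x}=d_x\ge1$.

Put $\Lambda_{\mu\nu}=\sum_{x\in\mathcal E_{\mu\nu}}d_x\,x$. For $y\in\mathcal E_{\mu\nu}$, Frobenius reciprocity gives
$$\Lambda_{\lambda\mu}\,y=d_y\Lambda_{\lambda\nu},\qquad y\,\Lambda_{\nu\lambda}=d_y\Lambda_{\mu\lambda},\qquad\text{hence}\quad\sum_{x\in\mathcal E_{\mu\nu}}d_x^2=D.\tag{2.1}$$

For simple $x$ we have $x\otimes\bar x=1\oplus y$, where $y=0$ or $d_y\geq1$. An invertible functor is an equivalence. Therefore
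$$\min_{x\in\mathcal E_{\mu\nu}}d_x^2=1\ \text{ if }\mu\simeq\nu,\qquad \min_{x\in\mathcal E_{\mu\nu}}d_x^2\ge2\ \text{ otherwise.}\tag{2.2}$$

### 2.2 The lattice model

Take a graph on a closed oriented surface whose faces are disks. Some faces are *holes*, colored by their PBs. The others are *plaquettes*, colored $0$.

A vertex carries the space $\bigoplus\mathrm{Hom}(1,s_1\otimes\cdots\otimes s_k)$, summed over simple labels of its half-edges, with inner product $f^\dagger g$. We may sum over all colorings as well and fix the colors by on-site terms. All PBs then live in one Hilbert space. Edge terms require the two halves of each edge to match. A matched state represents a string diagram, multiplied by $\prod_e\sqrt{d_{s_e}}$, on the surface with a puncture in every face.

Let $B_P^y$ insert a $y$ loop around the puncture of the face $P$. Then $(B_P^y)^\dagger=B_P^{\bar y}$. For $P$ of color $\mu$, the operators
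$$B_P=D^{-1}\sum_{y\in\mathcal E_{\mu\mu}}d_yB_P^y$$
are commuting orthogonal projectors. A ground state satisfies the edge terms and has $B_P=1$ on every plaquette. There is no such condition on holes. This is the model of [2].

We use two standard facts [18]. Their proofs are unchanged by the colors.

**(i)** Contracting an edge $s$ with distinct endpoints, $f\otimes g\mapsto\sqrt{d_s}\,f\circ_sg$, is a unitary on matched states. It preserves the diagram, so it intertwines all loop operators. Its inverse splits a vertex.

**(ii)** Consider part of the graph with fixed labels on its dangling edges, and a set of faces enclosed by it. Let $\mathrm{ev}$ be the map that fills in their punctures. The range of $\prod B_P$ is $(\ker\mathrm{ev})^\perp$, and $\mathrm{ev}$ maps it bijectively onto the space of diagrams on the filled surface. For a disk, that space is $\mathrm{Hom}(1,s_1\otimes\cdots\otimes s_k)$.

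For (ii), note that $\mathrm{ev}\circ B_P=\mathrm{ev}$ by (2.1). Conversely, any strand slides across a puncture surrounded by a $\Lambda$ loop, so $\prod B_P$ factors through $\mathrm{ev}$. The two maps thus have the same kernel.

## 3 The entanglement spectrum in the presence of PBs

A region $R$ is a set of vertices, with complement $\bar R$. The EB has $N$ components. Each is a loop in the bulk or an arc with both ends on PBs. The $k$-th component crosses $L_k\ge2$ edges.

We assume that the cut is *regular*, meaning the following.

- The EB crosses each plaquette at most once.
- On each side of a component, the uncut edges of the crossed plaquettes form a simple path (for an arc) or a simple cycle (for a loop).
- These paths and cycles are mutually disjoint.
- Along a loop, some crossed plaquette has uncut edges on both sides.

These conditions only exclude regions that are thin or jagged on the lattice scale.

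### 3.1 Reducing an arc to a single edge

Consider an arc from a PB $\mu$ to a PB $\nu$ that crosses edges labeled $s=(s_1,\dots,s_L)$. Contract the path on the $R$ side to one vertex. Then split off a vertex carrying the $L$ cut edges and one new edge $x\in\mathcal E_{\mu\nu}$. Do the same in $\bar R$, with a new edge $x'$. By (i), these operations are isometries acting within $R$ and within $\bar R$.

The crossed plaquettes have become $L-1$ bigons between two vertices. Let $\beta$ run over a basis of $\mathrm{Hom}(x,s_1\otimes\cdots\otimes s_L)$ that is orthonormal for $\mathrm{tr}\,\beta^\dagger\beta'$. Filling the bigons gives
$$\mathrm{ev}\,|s,\beta\rangle|s,\beta'^\dagger\rangle=\delta_{xx'}\delta_{\beta\beta'}\sqrt{d_{s_1}\cdots d_{s_L}}\;\frac{\mathrm{id}_x}{d_x}.$$
By (ii), the bigon projectors force $x=x'$. They put the two vertices in the state $\Omega_x$, where
$$|\Omega_z\rangle=\sum_{s,\beta}\sqrt{\frac{d_{s_1}\cdots d_{s_L}}{d_z\,D^{L-1}}}\;|s,\beta\rangle_R\,|s,\beta^\dagger\rangle_{\bar R}.\tag{3.1}$$
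This vector is normalized because $\Lambda_{\mu0}\Lambda_{00}\cdots\Lambda_{0\nu}=D^{L-1}\Lambda_{\mu\nu}$.

We also find $\mathrm{ev}\,\Omega_x=D^{(L-1)/2}\,\mathrm{id}_x/\sqrt{d_x}$. Including the factors $\sqrt{d_x}$ of the two new edges, the filled diagram is $D^{(L-1)/2}$ times that of a single edge $x$. The constant does not depend on $x$, and $\mathrm{ev}$ is injective on the range of the bigon projectors. Replacing the bundle by a single edge therefore intertwines all remaining loop operators.

Every ground state thus takes the form $\sum_x\psi_x\otimes\Omega_x$. Here $\sum_x\psi_x$ is a ground state of the reduced graph, in which the arc crosses one edge, and $\psi_x$ is its component with label $x$ on that edge.

### 3.2 Closed components

For a loop, choose a crossed plaquette $P$ with uncut edges on both sides. Apply the same reduction to the other $L-1$ plaquettes. We are left with one cut edge $y\in\mathcal C$, which has $P$ on both of its sides. It remains to impose $B_P=1$.

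For $f\in\mathrm{Hom}(t\otimes y\otimes\bar t,\,y')$, let $T_f$ add a $t$ strand along the $R$ side of the loop and join its ends to the dangling edge by $f$. These operators commute with the constraints inside $R$. They form a $*$-representation of the tube algebra, whose adjoint is reflection of diagrams. The mirror operators $\bar T_f$ on $\bar R$ form the complex conjugate of such a representation.

We need the following known properties of the tube algebra [18,19]. It is a finite-dimensional $C^*$-algebra. Its irreducible representations are $Y_a=\bigoplus_y\mathrm{Hom}(a,y)$, one for each anyon $a$, regarded here as an object of $\mathcal C$. Taking the trace of the $t=1$ component defines a faithful trace $\tau$. If $f$ runs over orthonormal bases of the Hom spaces, the elements $\sqrt{d_t}\,f$ are orthonormal for $\tau$.

A $t$ loop in $P$ runs along both sides of $y$. Inserting $\mathrm{id}_{t y\bar t}=\sum_{y',f}d_{y'}f^\dagger f$ and restoring the edge weights gives
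$$B_P=\frac1D\sum_{y,y'}\sqrt{d_yd_{y'}}\;\sum_{t,f}d_t\;T_f\otimes\bar T_f.\tag{3.2}$$

For fixed $y,y'$, the inner sum runs over a $\tau$-orthonormal basis, and it does not depend on that basis. Choose matrix units $e^a_{ij}/\sqrt{\tau_a}$, where $\tau_a=\tau(e^a_{ii})$ and the basis vector $i$ of $Y_a$ has label $y_i$. Then $B_P$ vanishes on $Y_a\otimes\bar Y_b$ for $a\ne b$. On $Y_a\otimes\bar Y_a$ it equals
$$\frac{|w_a\rangle\langle w_a|}{D\tau_a},\qquad |w_a\rangle=\sum_i\sqrt{d_{y_i}}\,|i\rangle|\bar i\rangle,\qquad\|w_a\|^2=d_a.$$

So $B_P=1$ matches the anyon labels on the two sides and selects the vector $w_a/\sqrt{d_a}$. Combine this vector with the states $\Omega_y$ of the bundle, using
$$\mathrm{Hom}(a,s)=\bigoplus_y\mathrm{Hom}(a,y)\otimes\mathrm{Hom}(y,s).$$
The factors $d_y$ cancel, and the result is (3.1) with $z=a$.

### 3.3 The spectrum

Assign to each component of the EB a sector $z_k$. This is an anyon for a loop, and a simple object of $\mathcal E_{\mu\nu}$ for an arc. Write $z=(z_1,\dots,z_N)$ and $d_z=\prod_kd_{z_k}$.

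Consider the states of the reduced region $R$ that obey its interior constraints. Decompose them by arc labels and under the commuting tube algebras of the loops, and let $V_R(z)$ be the multiplicity space. By (ii), its dimension depends only on the topology of $R$, its PBs and $z$. Define $V_{\bar R}(z)$ likewise.

**Theorem 1.** *For a regular cut, isometries acting within $R$ and within $\bar R$ identify the ground space with*
$$\bigoplus_zV_R(z)\otimes V_{\bar R}(z)\otimes\Omega_{z_1}\otimes\cdots\otimes\Omega_{z_N}.\tag{3.3}$$
*Let $\lambda_{z,j}$ be the squared Schmidt coefficients of the component of a ground state in $V_R(z)\otimes V_{\bar R}(z)$. The nonzero eigenvalues of $\rho_R$ are*
$$\frac{\lambda_{z,j}}{d_z}\prod_{k=1}^N\frac{\prod_{i=1}^{L_k}d_{s^k_i}}{D^{L_k-1}},\qquad\text{with multiplicity}\quad\prod_k\dim\mathrm{Hom}\big(z_k,\,s^k_1\otimes\cdots\otimes s^k_{L_k}\big),\tag{3.4}$$
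*where $s^k$ runs over the labelings of the $k$-th component. The entropy is*
$$S(R)=\sum_{e\in\mathrm{EB}}\sigma_e-N\ln D+\sum_{z,j}\lambda_{z,j}\ln\frac{d_z}{\lambda_{z,j}},\qquad \sigma_e=\ln D-\sum_s\frac{d_s^2}{D}\ln d_s,\tag{3.5}$$
*where $s$ runs over the labels allowed on the edge $e$.*

*Proof.* Sections 3.1 and 3.2 give (3.3). Different sectors are orthogonal on both sides, and (3.1) is a Schmidt decomposition, so (3.4) follows.

In $\Omega_{z_k}$, fix the label $s$ of one edge and sum over the others using (2.1). Its probability is
$$\frac{d_s\cdot d_sD^{L_k-2}d_{z_k}}{d_{z_k}D^{L_k-1}}=\frac{d_s^2}{D},$$
whatever $z_k$ is. Hence $\Omega_{z_k}$ has entropy $\sum_e\sigma_e-\ln D+\ln d_{z_k}$, which gives (3.5). ∎

Every vector in (3.3) is a ground state. Put $n_z=\min(\dim V_R(z),\dim V_{\bar R}(z))$. As the ground state varies, the last term of (3.5) therefore fills the interval
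$$\Big[\min_{z:\,n_z>0}\ln d_z,\ \ \ln\sum_zn_zd_z\Big].\tag{3.6}$$

## 4 Entanglement entropy for different PBs in QD models

We now return to the lattice and the reference state of [4], where the spectrum can be written directly in group theory. A PB is a subgroup $K_i\subseteq G$ with a 2-cocycle $\varphi_i$ [3]. Let $G_v=K_i$ for a vertex on that PB, and $G_v=G$ in the bulk. The state is
$$|\psi\rangle\propto\sum_{g_v\in G_v}\ \prod_{(vw)\in\mathrm{PB}}\varphi_i(g_vg_w^{-1},g_w)\ \bigotimes_{(vw)}|g_vg_w^{-1}\rangle,\tag{4.1}$$
with PB links directed along the boundary orientation.

Here the links are divided between $R$ and $\bar R$, and the EB consists of the $L$ vertices that touch both. Put $\mathcal G=\prod_{v\in\mathrm{EB}}G_v$. Summing over the other vertices gives $\psi\propto\sum_{g\in\mathcal G}|R(g)\rangle|\bar R(g)\rangle$, as in [4,20].

Two vertex configurations give the same link values in $R$ exactly when they differ by a common right shift $h$ on each component of $R$. These shifts form a group $H_R$ that acts freely on $\mathcal G$. By the cocycle identity, a shift multiplies the phase of a PB link $(vw)$ by $\varphi_i(g_v,h)/\varphi_i(g_w,h)$. This factor telescopes along the PB.

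The Gram matrix $\langle R(g)|R(g')\rangle$ is therefore proportional to a projector $Q_R$ on $\mathbb C[\mathcal G]$. It is the average over $H_R$, with phases only where the EB meets a PB. The same holds for $\bar R$. Consequently the nonzero eigenvalues of $\rho_R$ are those of
$$\frac{Q_R\,Q_{\bar R}^{\mathsf T}}{\mathrm{tr}\,Q_RQ_{\bar R}^{\mathsf T}}.\tag{4.2}$$

### 4.1 Case I: a region separated from $n$ PBs

Let $\bar R$ consist of one collar around each of $n$ PBs, and let $R$ be the connected remainder. This covers Cases IV and V of [4].

The phases cancel around each closed PB. We have $H_R=G$ acting diagonally and $H_{\bar R}=\prod_iK_i$. With $K=\bigcap_iK_i$, the trace in (4.2) is $|G|^{L-1}|K|/\prod_i|K_i|$.

Under right shifts by $G^n$, the space $\mathbb C[\mathcal G]$ is $|G|^{L-n}$ copies of the regular representation. Let $\pi=\pi_1\otimes\cdots\otimes\pi_n$ be irreducible, of dimension $d_\pi$. Let $\Pi_H$ denote the average over a subgroup $H$. Define $\lambda_{\pi,j}$ as the eigenvalues, on the space of $\pi$, of
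$$\frac{d_\pi\prod_i|K_i|}{|G|^{n-1}|K|}\;\Pi_G\,(\Pi_{K_1}\otimes\cdots\otimes\Pi_{K_n})\,\Pi_G.\tag{4.3}$$
By (4.2), $\rho_R$ has eigenvalues $\lambda_{\pi,j}/(|G|^{L-n}d_\pi)$, with multiplicities $|G|^{L-n}d_\pi$. Hence
$$S(R)=(L-n)\ln|G|+\sum_{\pi,j}\lambda_{\pi,j}\ln\frac{d_\pi}{\lambda_{\pi,j}}.\tag{4.4}$$

On the cylinder, only $\pi_1\otimes\bar\pi_1$ has an invariant vector. The expectation of $\Pi_{K_1}\otimes\Pi_{K_2}$ in that vector is $\mathrm{tr}_{\pi_1}(\Pi_{K_1}\Pi_{K_2})/d_{\pi_1}$. Writing the result as a sum over irreducible characters $\chi$ of $G$,
$$S(R)=(L-2)\ln|G|+\sum_\chi p_\chi\ln\frac{\chi(1)^2}{p_\chi},\qquad p_\chi=\frac{\chi(1)}{|G|}\sum_{g\in K_1K_2}\chi(g).\tag{4.5}$$

For $G=S_3$, $K_1=\mathbb Z_2$ and $K_2=1$, the weights are $(\tfrac13,0,\tfrac23)$. This gives $S=(L-1)\ln6-\tfrac13\ln2$, the example computed in [4]. For Abelian $G$ we recover $L\ln|G|-\ln(|G||K_1K_2|)$.

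### 4.2 Case II: $N$ vertical strips on a cylinder

Now the EB has $2N$ arcs, and $\mathcal G=\prod_k\mathcal G_k$. The shift group of each strip is $K=K_1\cap K_2$. On $\mathbb C[\mathcal G_k]$ define
$$u(h)|g\rangle=\frac{\varphi_1(g_{\rm top},h)}{\varphi_2(g_{\rm bottom},h)}\,|gh\rangle.$$
This is a projective right action of $K$ with cocycle $\varphi_1/\varphi_2$. It consists of $m_k=|\mathcal G_k|/|K|$ copies of the twisted regular representation.

By the telescoping above, we may let odd arcs carry $\bar u$ and even arcs carry $u$. Then $Q_R$ projects the pairs of arcs $(1,2),(3,4),\dots$ onto invariants, and $Q_{\bar R}^{\mathsf T}$ does the same for $(2,3),\dots,(2N,1)$.

Their product vanishes unless all arcs carry the same irreducible projective representation $\pi$ or its conjugate. In that case the two singlet coverings of the ring have overlap $d_\pi^{1-N}$. So the product has eigenvalue $d_\pi^{2-2N}$, with multiplicity $d_\pi^{2N}\prod_km_k$. Normalizing with $\sum_\pi d_\pi^2=|K|$, we obtain
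$$S(R)=\ln\!\big(|G|^{L-4N}|K_1|^{2N}|K_2|^{2N}\big)-(2N-1)\ln|K|+(2N-2)\sum_\pi\frac{d_\pi^2}{|K|}\ln d_\pi.\tag{4.6}$$

### 4.3 Comments on twisted boundaries

For $N=1$, the constant in (4.6) is $-\ln|K|$, as in [4]. For $N\geq2$ it corrects the value $-N\ln|K|$ given in Section 4.3 of that paper. The strips are correlated, so their entropies do not add.

Equation (4.6) also shows that cocycles matter, contrary to Section 4.8 of [4]. Take $G=K_1=K_2=\mathbb Z_2^2$. If $\varphi_1/\varphi_2$ is trivial, all $d_\pi=1$. If it is non-trivial, there is a single $\pi$, with $d_\pi=2$. The two entropies differ by $(2N-2)\ln2$.

Both corrections come from correlations between distant strips. We now turn those correlations into an invariant.

## 5 Telling the PBs apart

### 5.1 Two strips on a cylinder

Return to a general string-net, on a cylinder with PBs $\mu$ and $\nu$. Four arcs joining the PBs, forming a regular cut, divide it into four strips. We call two opposite ones $A_1,A_2$ a *regular pair*.

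Each strip is a disk. By (ii), its space $V$ is $\mathrm{Hom}(x,x')$, where $x$ and $x'$ label its two arcs. Theorem 1 then gives one ground state $\psi_x$ for each simple $x\in\mathcal E_{\mu\nu}$, which is a product of four vectors $\Omega_x$.

The other two strips also record $x$. In the state $\sum_xc_x\psi_x$ we therefore have
$$\rho_{A_1A_2}=\sum_xp_x\,\rho^x_{A_1}\otimes\rho^x_{A_2},\qquad p_x=|c_x|^2,\tag{5.1}$$
and the $\rho^x_{A_i}$ have orthogonal supports for different $x$.

Let $|x\rangle$ be the multiple of $\psi_x$ whose filled diagram is a single $x$ loop around the cylinder. The loop operators of the hole $\mu$ act by fusion:
$$B^y|x\rangle=\sum_{x'}N_{yx}^{x'}|x'\rangle.$$
Since $(B^y)^\dagger=B^{\bar y}$, the vectors $|x\rangle$ and $|x'\rangle$ have equal norms whenever $N_{yx}^{x'}\neq0$. Any two labels are connected by some $y\subset x'\otimes\bar x$, so all the norms agree.

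By (2.1), the projector $B_P$ of either hole sends $|x\rangle$ to $(d_x/D)\sum_{x'}d_{x'}|x'\rangle$. Thus a unique ground state has $B_P=1$ on the holes. This is the state with no anyon flux along the cylinder, and we call it $\psi_{\mu\nu}$. It has
$$p_x=d_x^2/D.\tag{5.2}$$

For $\alpha\in[\frac12,\infty]$, define the Rényi mutual information
$$I_\alpha=\widetilde D_\alpha(\rho_{A_1A_2}\,\|\,\rho_{A_1}\otimes\rho_{A_2}),\qquad\widetilde D_\alpha(\rho\|\sigma)=\frac{\ln\mathrm{tr}\big(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha}{\alpha-1}.$$
The limit $\alpha=1$ is the ordinary mutual information. The limit $\alpha=\infty$ is the max-mutual information, the logarithm of the least $c$ with $\rho_{A_1A_2}\le c\,\rho_{A_1}\otimes\rho_{A_2}$.

**Theorem 2.** *In the state $\psi_{\mu\nu}$, every regular pair has*
$$I_\alpha=\frac1{\alpha-1}\ln\sum_{x\in\mathcal E_{\mu\nu}}\Big(\frac{d_x^2}{D}\Big)^{2-\alpha},\qquad I_\infty=\ln D-\delta(\mu,\nu),\qquad\delta(\mu,\nu)=\min_x\ln d_x^2.\tag{5.3}$$
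*The function $\delta$ is a metric on equivalence classes of PBs, and its nonzero values are at least $\ln2$. For any finite $\alpha>1+\log_2D$, we have $\mu\simeq\nu$ if and only if $I_\alpha\ge\frac{\alpha-2}{\alpha-1}\ln D$.*

*Proof.* On the support of $\rho^x_{A_1}\otimes\rho^x_{A_2}$, equation (5.1) gives $\rho_{A_1A_2}=p_x^{-1}\rho_{A_1}\otimes\rho_{A_2}$. Together with (5.2), this proves (5.3).

By (2.2), $\delta=0$ if $\mu\simeq\nu$, and $\delta\geq\ln2$ otherwise. Duality gives symmetry. A simple summand of $x\otimes y$ has dimension at most $d_xd_y$, which gives the triangle inequality.

Finally, $e^{(\alpha-1)I_\alpha}=D^{\alpha-2}\sum_xd_x^{4-2\alpha}$. The sum is at least $1$ if $\mu\simeq\nu$. Otherwise it is at most $2^{1-\alpha}D<1$. ∎

The gap $\ln2$ is sharp. For the rough and smooth boundaries of the toric code there is a single $x$, with $d_x^2=2$. A given bulk has finitely many PBs, so comparison with each of them identifies an unknown one.

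### 5.2 Away from the fixed point

Call a unitary $U$ *$(r,\epsilon)$-local* if the following holds for every region and every operator $0\le E\le1$ on it. Each of $U^\dagger EU$ and $UEU^\dagger$ is within $\epsilon$, in norm, of an operator $0\le E'\le1$ on the $r$-neighborhood of that region.

A circuit of range $r$ has $\epsilon=0$. Consider next a smooth, uniformly gapped path of local Hamiltonians on a lattice of linear size $\ell$. Its quasi-adiabatic continuation is $(r,\epsilon)$-local with $r$ any fixed fraction of $\ell$, and $\epsilon$ then decays faster than any power of $\ell$ [21].

Say that regions $A_1,A_2$ have *margin $r$* if there are regular pairs $A_i^-$ and $A_i^+$ such that $A_i$ contains the $r$-neighborhood of $A_i^-$, and $A_i^+$ contains that of $A_i$. Extra sites in a product state may be included freely.

Since $I_\infty$ is not continuous in the state, we also use a regularized quantity. For $\eta>0$, put
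$$J_\eta=\max_{0\le E_i\le1\text{ on }A_i}\ \frac{\langle E_1E_2\rangle}{\langle E_1\rangle\langle E_2\rangle+\eta}.\tag{5.4}$$

**Theorem 3.** *Let $A_1,A_2$ have margin $r$.*

*(a) If $U$ is a circuit of range $r$, then (5.3) holds exactly in the state $U\psi_{\mu\nu}$, for all $\alpha\in[\frac12,\infty]$.*

*(b) Let $U$ be $(r,\epsilon)$-local, and let $\phi$ be a unit vector with $\|\phi-U\psi_{\mu\nu}\|\le\epsilon$. For $\eta\ge7\epsilon$, the state $\phi$ satisfies*
$$(1-2\eta D^2)\,De^{-\delta(\mu,\nu)}\le J_\eta\le De^{-\delta(\mu,\nu)}.\tag{5.5}$$

*Proof.* (a) The state of $U\psi_{\mu\nu}$ on $A_1A_2$ is obtained from that of $\psi_{\mu\nu}$ on $A_1^+A_2^+$ by a product of two channels. In the same way, it yields the state of $\psi_{\mu\nu}$ on $A_1^-A_2^-$. The divergence $\widetilde D_\alpha$ does not increase under channels for $\alpha\ge\frac12$ [22]. So $I_\alpha$ lies between the values for two regular pairs, and these are equal by Theorem 2.

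(b) Put $p=\min_xp_x=e^{\delta}/D$, so that $1/D\le p\le1$.

For the upper bound, approximate $U^\dagger E_iU$ by $E_i'$ on $A_i^+$. Let $e_x,f_x\in[0,1]$ be the expectations of $E_1',E_2'$ in $\psi_x$, and put $v=\sum_xp_xe_xf_x$. Replacing $\phi$ by $U\psi_{\mu\nu}$ changes the expectation of an operator between $0$ and $1$ by at most $\epsilon$. Hence (5.1) gives
$$\langle E_1E_2\rangle\le v+3\epsilon,\qquad \langle E_1\rangle\langle E_2\rangle\ge\Big(\sum_xp_xe_x\Big)\Big(\sum_xp_xf_x\Big)-4\epsilon\ge pv-4\epsilon.$$
The denominator of (5.4) is at least $pv+3\epsilon\ge p(v+3\epsilon)$. Thus $J_\eta\le1/p$.

For the lower bound, choose $x$ with $p_x=p$, and let $F_i$ project onto the support of $\rho^x_{A_i^-}$. In $\psi_{\mu\nu}$, each of $F_1$, $F_2$ and $F_1F_2$ has expectation $p$. Approximate $UF_iU^\dagger$ by $E_i$ on $A_i$. Then
$$J_\eta\ge\frac{p-3\epsilon}{p^2+4\epsilon+\eta}\ge\frac1p\Big(1-\frac{3\epsilon}p-\frac{4\epsilon+\eta}{p^2}\Big)\ge\frac{1-2\eta D^2}p.\qquad∎$$

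Along a gapped path we may take $\eta=1/\ell$. Then $\ln J_\eta$ converges to $\ln D-\delta(\mu,\nu)$ in the continued state, with no junction term and no spurious term.

### 5.3 Boundary phases on a disk

Take a disk of radius $\ell$ in the honeycomb lattice, and let $\Delta$ be a central disk of radius about $\ell/2$ with a regular cut. By (ii), the model with PB $\lambda$ has a unique ground state $\psi_\lambda$.

**Theorem 4.** *If $\mu\simeq\nu$, a product of single-site unitaries on the PB maps $\psi_\mu$ to $\psi_\nu$.*

*Conversely, there is a geometric constant $c>0$ such that the following holds for large $\ell$. Suppose that $U\psi_\mu=\psi_\nu$, where $U$ is $(c\ell,\epsilon)$-local with $\epsilon<1/(28D^2)$. Suppose also that $\|[U,W]\|\le\epsilon$ for every unitary $W$ supported on $\Delta$. Then $\mu\simeq\nu$.*

*Proof.* If $\mu\simeq\nu$, insert a loop of an invertible defect in the outer face. Fusing it into the boundary relabels each boundary vertex unitarily. It intertwines the plaquette projectors, so it maps $\psi_\mu$ to $\psi_\nu$.

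For the converse, consider also the lattice with a central hole of type $\mu$ and radius about $\ell/4$. The sites inside the hole are in a product state. With outer PB $\lambda$, its flux-free state is $\psi_{\lambda\mu}$.

Apply Theorem 1 to $R=\Delta$, counting $B_P=1$ on the hole as an interior constraint. By (ii), with or without the hole, only the trivial anyon occurs and $V_\Delta$ is one-dimensional. Thus $\psi_\lambda$ and $\psi_{\lambda\mu}$ have the same Schmidt coefficients, and the same Schmidt vectors outside $\Delta$. Their Schmidt vectors inside $\Delta$ do not depend on $\lambda$. A single unitary $W$ on $\Delta$ therefore gives $W\psi_\lambda=\psi_{\lambda\mu}$ for both $\lambda=\mu$ and $\lambda=\nu$. It follows that
$$\|U\psi_{\mu\mu}-\psi_{\nu\mu}\|=\|UW\psi_\mu-WU\psi_\mu\|\le\epsilon.$$

For small $c$, two opposite radial strips have margin $c\ell$. Choose $\eta>0$ with $7\epsilon\le\eta<1/(4D^2)$, and apply Theorem 3(b) twice to $\phi=\psi_{\nu\mu}$.

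Viewing $\phi$ as close to $U\psi_{\mu\mu}$ gives $J_\eta>D/2$. Viewing it as $\psi_{\nu\mu}$ itself gives $J_\eta\le De^{-\delta(\nu,\mu)}$. Hence $\delta(\nu,\mu)<\ln2$, and $\mu\simeq\nu$ by Theorem 2. ∎

Suppose a uniformly gapped path changes the Hamiltonian only within a fixed distance of the PB. Its quasi-adiabatic unitary satisfies both hypotheses, with $\epsilon\to0$ as $\ell\to\infty$ [21]. So no such path joins inequivalent PBs. Likewise, a circuit outside $\Delta$ that converts one into the other must have range of order $\ell$.

This proves on the lattice that the labels of [2] are distinct boundary phases. A one-dimensional analogue for matrix product states is given in [23].

### 5.4 Examples with identical condensed anyons

For QD boundaries $(K_1,\varphi_1)$ and $(K_2,\varphi_2)$, a simple defect is labeled by a double coset $K_1gK_2$ and an irreducible projective representation $\pi$ of $K_g=K_1\cap gK_2g^{-1}$. The cocycle of $\pi$ is $\varphi_1$ divided by the $g$-conjugate of $\varphi_2$ [24]. The dimension of the defect satisfies
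$$d_x^2=[K_1:K_g]\,[gK_2g^{-1}:K_g]\,(\dim\pi)^2.\tag{5.6}$$

**Different cocycles.** Take $K_1=K_2=G$ and $\varphi_1=1$. Let $\varphi_2$ be non-trivial in cohomology but symmetric on commuting pairs. Such cocycles exist, and the two PBs condense the same anyons [12]. No $\varphi_2$-representation is one-dimensional, so $\delta\ge\ln4$.

**Different subgroups.** Take $G=\mathbb Z_2^{16}\rtimes S_{16}$ with trivial cocycles. Let $K_1,K_2\subset\mathbb Z_2^{16}$ be the two doubly even self-dual codes, $e_8\oplus e_8$ and $d_{16}^+$.

The condensed anyons and their multiplicities are determined by a character. Its value on a commuting pair $(g,h)$ is the number of cosets in $G/K_i$ fixed by both [3]. This number vanishes unless $g,h\in\mathbb Z_2^{16}$. In that case it equals
$$2^8\,|\mathrm{Stab}_{S_{16}}(g,h)|\cdot\#\{\text{pairs in }K_i\times K_i\text{ in the }S_{16}\text{-orbit of }(g,h)\}.$$
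The last factor is a coefficient of the genus-two weight enumerator, which is the same for the two codes [25]. So the two PBs condense the same anyons with the same multiplicities.

The codes are inequivalent, so both indices in (5.6) are at least $2$. They share the index-two subcode generated by $d_8\oplus d_8$ and $(01)^8$. Hence $\delta=\ln4$ exactly.

In both examples, the ground state degeneracy of the cylinder is the same as with two equal PBs. The max-mutual information is lower than for equal PBs by at least two bits.

## 6 Conclusion

We obtained the entanglement spectrum of string-net ground states with PBs for all regular cuts, together with closed formulas for the QD cases left open in [4]. The question raised there has a complete answer for these models. The correlations between two distant strips decide whether two PBs are equivalent, and they continue to do so after a quasi-local evolution. By folding, the same holds for gapped domain walls between string-net phases.

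The invariant compares a PB with a reference PB. Some reference is necessary, because a bulk circuit can exchange boundary types, as electric–magnetic duality does in the toric code. Away from the fixed point, Theorem 3 concerns the state continued from $\psi_{\mu\nu}$, not an arbitrary ground state. We have not treated higher dimensions, where a PB can carry a topological order of its own.
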